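\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\sph}{\mathbb S^{n-1}}
\newcommand{\schw}{\mathscr S}
\newcommand{\slow}{\mathcal S_c}
\newcommand{\U}{\mathcal U}
\newcommand{\der}{\mathrm d}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\adj}{adj}

\title[The elastic ray transform in all ranks]{The elastic ray transform in all ranks and in anisotropic backgrounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

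\begin{document}

\begin{abstract}
We determine the kernel of the elastic ray transform in every rank and every dimension $n\geq2$; it was previously known up to rank $2$. The potentials inherit compact support or rapid decay from the field, and the solenoidal part obeys a two-sided stability estimate. In the physical rank $2$ we also remove the isotropy of the background. For a generic homogeneous background in dimension $n\geq3$ the kernel is trivial, and any open patch of the slowness surface determines a compactly supported perturbation. The proofs combine Fourier analysis with invariant theory and algebraic geometry.
\end{abstract}

\maketitle

\section{Introduction}

We study the elastic ray transform of Ilmavirta, Kykk\"anen and Saksala~\cite{IKS}. In rank $m=2$ it describes how the travel times of pressure and shear waves respond to a perturbation of a homogeneous isotropic stiffness tensor. Its kernel was described in~\cite{IKS} for $m\leq2$, with the restriction $n\geq3$ when $m=2$. Kykk\"anen, Mishra and Sahoo~\cite{KMS} later treated $m=n=2$. Higher ranks and anisotropic backgrounds were left open in~\cite{IKS}, and we address both.

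In an isotropic background we find the kernel for all $m$ and $n$. It is the sum of the images of two differential operators and a pointwise part, which is absent for $m\leq2$. In a generic anisotropic background the rank $2$ transform turns out to have no kernel at all. In three dimensions, linearized travel times of a single polarization then determine all $21$ components of a compactly supported perturbation.

\subsection{The elastic X-ray transform}

Tensors have complex components, and $a\cdot b=\sum a_ib_i$ is bilinear. We identify an elastic $m$-tensor $a\in E^m=(\C^n\otimes_{\mathrm s}\C^n)^{\otimes_{\mathrm s}m}$ with the homogeneous polynomial
\[
a(A)=\sum a_{i_1j_1\cdots i_mj_m}A_{i_1j_1}\cdots A_{i_mj_m}
\]
of a symmetric matrix $A$, and set $E^m=0$ for $m<0$. The space $E^m$ carries the usual Hermitian inner product of tensors. Let $v\odot q=\frac12(vq^T+qv^T)$. For a direction $v\in\sph$ and a polarization $q\in Q(v)=\R v\cup v^\perp$, put
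\[
X^m_{v,q}f(x)=\int_\R f(x+tv)(v\odot q)\,\der t,\qquad x\in v^\perp .
\]
For a compactly supported distribution this is read as a push-forward to $v^\perp$. The equation $X^mf=0$ means that all of these transforms vanish.

For $h$ with values in $E^{m-1}$ and $W=(W_1,\dots,W_n)$ with values in $(E^{m-2})^n$, define
\[
Hh=\sum_{i,j}A_{ij}\,\partial_i\partial_jh,
\qquad
KW=(\tr A)\sum_{i,j}A_{ij}\,\partial_iW_j .
\]
The operator $H$ is that of~\cite{IKS}, and so is $K$ when $m=2$. Let $J_k$ be the ideal generated by the $k\times k$ minors of $A$, with $J_k=0$ for $k>n$, and set
\[
N^m=E^m\cap\bigl(J_3+(\tr A)J_2\bigr).
\]
For $n\geq2$ this space is nonzero exactly when $m\geq3$. Throughout, $h$, $W$ and $r$ take values in $E^{m-1}$, $(E^{m-2})^n$ and $N^m$, respectively.

\subsection{General rank}

Rank $0$ is the scalar X-ray transform, so we take $m\geq1$. We write $H^s_c(\Omega)$ for the elements of $H^s(\R^n)$ with compact support in $\Omega$.

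\begin{theorem}[Proven in Section~\ref{sec:kernel}]\label{thm:kernel}
Let $n\geq2$, $m\geq1$ and $s\in\R$, and let $\Omega\subset\R^n$ be open and convex. Let $f$ be an $E^m$-valued field in one of the classes below. Then $X^mf=0$ if and only if
\[
f=Hh+KW+r
\]
with potentials in the corresponding classes:
\begin{enumerate}
\item $f\in\schw(\R^n)$ and $h,W,r\in\schw(\R^n)$;
\item $f\in C_c^\infty(\Omega)$ and $h,W,r\in C_c^\infty(\Omega)$;
\item $f\in H^s_c(\Omega)$ and $h\in H^{s+2}_c(\Omega)$, $W\in H^{s+1}_c(\Omega)$, $r\in H^s_c(\Omega)$.
\end{enumerate}
\end{theorem}

For fields without a support condition we measure the data by
\[
\norm{X^mf}_s^2=\int_{\sph}\int_{v^\perp}\abs p(1+\abs p^2)^s
\Bigl(\abs{\widehat{X^m_{v,v}f}(p)}^2+\int_{\sph\cap v^\perp}\abs{\widehat{X^m_{v,q}f}(p)}^2\der q\Bigr)\der p\,\der v ,
\]
where the Fourier transform is taken on $v^\perp$ and zero-dimensional spheres carry the counting measure. We call $S$ \emph{solenoidal} if $H^*S=0$, $K^*S=0$ and the values of $S$ are orthogonal to $N^m$.

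\begin{theorem}[Proven in Section~\ref{sec:helmholtz}]\label{thm:stability}
Let $n\geq2$, $m\geq1$ and $s\in\R$. With the above norm on the data, $X^m$ extends continuously from $\schw$ to $H^s(\R^n;E^m)$. Every $f$ in this space can be written as
\[
f=S+Hh+KW+r,
\]
where $S\in H^s$ is solenoidal, $h$ and $W$ are tempered distributions, and $D^2h,DW,r\in H^s$. The field $S$ is unique, and
\begin{equation}\label{eq:stability}
C^{-1}\norm S_{H^s}\leq\norm{X^mf}_s\leq C\norm S_{H^s}
\end{equation}
with $C=C(n,m)$. In particular, $X^mf=0$ if and only if $f=Hh+KW+r$ with such potentials.
\end{theorem}

The case $m=2$, $n\geq3$, $s=0$ of the last sentence corresponds to \cite[Theorem~3]{IKS}. There the potentials themselves are asserted to be in $L^2$. Remark~\ref{rmk:sharp} shows that this has to be relaxed as above.

\subsection{Rank 2 in an anisotropic background}

For $a\in E^2$ write $a(\xi,q)=a(\xi\odot q)$ and $\Gamma_a(\xi)_{ik}=\sum_{j,l}a_{ijkl}\xi_j\xi_l$. Then
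\[
a(\xi,q)=q\cdot\Gamma_a(\xi)q=a(q,\xi).
\]
A \emph{background} is a real tensor $c\in E^2$ with $c(\xi,q)>0$ for all nonzero $\xi,q\in\R^n$. The regular part of its slowness surface is
\[
\slow=\{\xi\in\R^n: 1\text{ is a simple eigenvalue of }\Gamma_c(\xi)\}.
\]
Each $\xi\in\slow$ has a unit eigenvector $q(\xi)$ for this eigenvalue, unique up to sign, and a group velocity $w(\xi)=\Gamma_c(q(\xi))\xi$. Note that $\xi\cdot w(\xi)=1$. The elastic ray transform in the background $c$ is
\begin{equation}\label{eq:Xc}
X_{c,\xi}f(x)=\int_\R f(x+tw(\xi))(\xi\odot q(\xi))\,\der t,\qquad \xi\in\slow .
\end{equation}

Let $P(\xi,\tau)=\det(\tau^2I-\Gamma_c(\xi))$ and $\Sigma=\{(\xi,\tau)\in\C^{n+1}:\der P=0\}$. We use two conditions on $c$:
\begin{enumerate}
\item[(A1)] $\dim\Sigma\leq n-2$.
\item[(A2)] The only matrices $M$ with $M\xi\cdot\nabla_\xi c(\xi,q)\equiv Mq\cdot\nabla_qc(\xi,q)$ are the multiples of $I$.
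\end{enumerate}
For $n=3$, condition (A1) says that the complex projective slowness surface has finitely many singular points. Since $c$ is real, it does not matter whether $M$ in (A2) is real or complex.

\begin{theorem}[Proven in Section~\ref{sec:anisotropic}]\label{thm:anisotropic}
Let $n\geq3$ and let the background $c$ satisfy \textup{(A1)} and \textup{(A2)}.
\begin{enumerate}
\item If $f\in L^1(\R^n;E^2)$ and $X_{c,\xi}f=0$ for all $\xi\in\slow$, then $f=0$.
\item If $f$ is a compactly supported $E^2$-valued distribution and $X_{c,\xi}f=0$ for all $\xi$ in some nonempty open subset of $\slow$, then $f=0$.
\end{enumerate}
\end{theorem}

\begin{proposition}[Proven in Section~\ref{sec:generic} and Appendix~\ref{app:cubic}]\label{prop:generic}
For every $n\geq3$, conditions \textup{(A1)} and \textup{(A2)} hold for all backgrounds outside a proper algebraic subset of $E^2$, hence on an open dense set of full measure. For $n=3$ they hold for every positive definite cubic stiffness tensor that is not isotropic and has $c_{1122}+c_{1212}\neq0$.
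\end{proposition}

We do not prove a stability estimate for~\eqref{eq:Xc}, and we do not treat inhomogeneous backgrounds.

\subsection{Organization of the paper}

Section~\ref{sec:rationale} gives the physical context and compares the results with earlier work. Theorems~\ref{thm:kernel}, \ref{thm:stability} and~\ref{thm:anisotropic} are proven in Sections~\ref{sec:kernel}, \ref{sec:helmholtz} and~\ref{sec:anisotropic}. They rest on two algebraic statements, Lemmas~\ref{lma:symbol} and~\ref{lma:commutator}, whose proofs are collected in Section~\ref{sec:algebra} together with the genericity argument. Appendix~\ref{app:cubic} treats cubic crystals. No computer calculations are used.

\section{Rationale and comparison to other problems}\label{sec:rationale}

\subsection{Linearized travel time}

Replace the density-normalized stiffness tensor $c$ by $c+\varepsilon f(x)$. At $\xi\in\slow$ the simple eigenvalue $1$ of the Christoffel matrix changes to first order by $\varepsilon f(x)(\xi\odot q(\xi))$. The resulting first order change in travel time is $-\frac\varepsilon2X_{c,\xi}f$; see~\cite{CJ}. If $c$ is isotropic and all eigenvectors are admitted in~\eqref{eq:Xc}, then $w$ is parallel to $\xi$ and one obtains $X^2$ up to constant factors. This interpretation is not needed in the proofs.

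\subsection{Relation to other kinds of tensor tomography}

The closest earlier results are those of~\cite{IKS,KMS}. From~\cite{IKS} we take the operators $H$ and $K$ and the use of the Fourier slice theorem. The pointwise algebra for $m=2$, which is Lemma~\ref{lma:symbol}(1) in that rank, was done there with computer assistance. Compactly supported potentials were obtained there for $m=1$. To our knowledge Theorem~\ref{thm:kernel} and estimate~\eqref{eq:stability} are new already for $m=2$.

The longitudinal and mixed transforms, which correspond to $q=v$ and $q\perp v$, have been studied separately in~\cite{Sh,dHSUZ,UZ}. Our Helmholtz decomposition and the Reshetnyak-type identity behind~\eqref{eq:stability} are modelled on the longitudinal case~\cite{Sh,BS}. The passage from a torsion-free module to compactly supported potentials is a known use of Malgrange's flatness theorem~\cite{Ma}; see~\cite{Shankar,HNR}.

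For anisotropic media, there are injectivity results for scalar fields~\cite{IKK} and recovery results within special classes, such as transversely isotropic~\cite{Zou} or planar elliptic~\cite{ISS} materials. In~\cite{LMOSZ} an anisotropic perturbation of an isotropic medium is recovered from scattered waves rather than travel times. The idea that irreducibility carries information from a small patch of the slowness surface to all polarizations is due to de~Hoop, Ilmavirta, Lassas and V\'arilly-Alvarado~\cite{dHILV}. They apply it to a single stiffness tensor and to a two-layer model. Theorem~\ref{thm:anisotropic} concerns arbitrary variable perturbations, and we apply the idea to the part of the slowness surface whose rays are orthogonal to a given frequency. Writing an infinitesimally isospectral perturbation as a commutator is a device familiar from Lax pairs.

\subsection{Effects of symmetry}

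The term $r$ cannot be dropped when $m\geq3$. Indeed, for Schwartz potentials $Hh+KW$ has integral zero, whereas $r$ need not. In~\cite{KMS} higher rank elastic tensors are taken to be polynomials of bidegree $(m,m)$ that are symmetric in $(v,q)$. By Section~\ref{sec:tools} that space is $E^m/(E^m\cap J_3)$, so our kernel description covers this convention too, and the part $(\tr A)J_2$ remains.

In an anisotropic background, infinitesimal changes of coordinates and rotations of the polarization are still invisible. Lemma~\ref{lma:commutator} says that under (A1) nothing else is. Condition (A2) then ensures that no nonzero perturbation of this form has the symmetry of a stiffness tensor. Isotropic backgrounds violate (A1), because their polynomial $P$ is reducible.

\section{The kernel in general rank}\label{sec:kernel}

\subsection{The Fourier side}

We use $\hat f(p)=\int e^{-ix\cdot p}f(x)\,\der x$. Let $g$ be an integrable function or a compactly supported distribution, and let $w\neq0$. The Fourier slice theorem says that the Fourier transform on $w^\perp$ of $\int g(\,\cdot+tw)\,\der t$ is $\abs w^{-1}\hat g|_{w^\perp}$. In particular,
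\begin{equation}\label{eq:slice}
\widehat{X^m_{v,q}f}(p)=\hat f(p)(v\odot q),\qquad p\in v^\perp .
\end{equation}
For $p\in\R^n$ define
\[
V_p=\{a\in E^m: a(v\odot q)=0\text{ for all }v\in\sph\cap p^\perp,\ q\in Q(v)\}.
\]
In the classes of Theorem~\ref{thm:kernel} the function $\hat f$ is continuous, so
\begin{equation}\label{eq:criterion}
X^mf=0\quad\Longleftrightarrow\quad\hat f(p)\in V_p\text{ for all }p\neq0 .
\end{equation}
Put $U=E^{m-1}\oplus(E^{m-2})^n\oplus N^m$ and $L(h,W,r)=Hh+KW+r$. The symbol of $L$ is the map $L(p)\colon U\to E^m$,
\[
L(p)(h,W,r)=-(p\cdot Ap)\,h+i(\tr A)\,(Ap)\cdot W+r .
\]

\begin{lemma}[Proven in Section~\ref{sec:symbol}]\label{lma:symbol}
Let $n\geq2$ and $m\geq1$.
\begin{enumerate}
\item $V_p=\im L(p)$ for all $p\in\R^n$. In particular, the pointwise kernel $V_0$ is $N^m$.
\item If $F$ is an $E^m$-valued polynomial with $F(p)\in V_p$ for all $p\in\R^n\setminus0$, then $F(p)=L(p)u(p)$ for a $U$-valued polynomial $u$.
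\end{enumerate}
\end{lemma}

Part (1) and~\eqref{eq:criterion} give the ``if'' direction of Theorem~\ref{thm:kernel} in all three cases. We prove the converse case by case.

Let $\Pi(p)$ be the orthogonal projection onto $V_p$. The orthogonal group acts unitarily on $E^m$, and $V_{tRp}=RV_p$ for $R\in O(n)$ and $t>0$. Thus $L(p)$ has constant rank on $\sph$, so its Moore--Penrose inverse $G=(G_2,G_1,G_0)$ is smooth there. Here the components refer to the three summands of $U$. Extend $G_k$ to be positively homogeneous of degree $-k$. Then $G$ and $\Pi$ are smooth on $\R^n\setminus0$, and
\begin{equation}\label{eq:LG}
L(p)G(p)=\Pi(p),\qquad p\neq0 .
\end{equation}

\subsection{Schwartz fields}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}(1)]
Suppose $X^mf=0$, and let $F_k(p)=\frac1{k!}\partial_t^k\hat f(tp)|_{t=0}$ be the homogeneous terms of the Taylor series of $\hat f$. For $p\neq0$ and $t>0$ we have $\hat f(tp)\in V_p$, so $F_k(p)\in V_p$. Lemma~\ref{lma:symbol}(2) gives polynomials $u_k$ with $F_k=L(p)u_k$. Taking homogeneous parts, we may assume that the three components of $u_k$ are homogeneous of degrees $k-2$, $k-1$ and $k$.

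By Borel's lemma there is $u\in C_c^\infty(\R^n;U)$ whose Taylor series at $0$ is $\sum_ku_k$. The Schwartz function $g=\hat f-L(p)u$ vanishes to infinite order at $0$, and $g(p)\in V_p$ for $p\neq0$. Every derivative of $G$ is bounded by a power of $\abs p^{-1}$ near $0$ and is bounded at infinity, so $Gg$ is a Schwartz function. By~\eqref{eq:LG} we have $\hat f=L(p)(u+Gg)$. The inverse Fourier transform of $u+Gg$ is the required potential.
\end{proof}

\subsection{Compactly supported fields}

Let $\mathcal R=\C[p_1,\dots,p_n]$ act on functions by $p_j\mapsto-i\partial_j$. We use the following theorem of Malgrange~\cite{Ma}; see also \cite[Chapter~VII]{Pa}. \emph{If $\Omega$ is open and convex, then $C_c^\infty(\Omega)$ is a flat $\mathcal R$-module.} That is, an exact sequence $\mathcal R^a\to\mathcal R^b\to\mathcal R^d$ of polynomial matrices induces an exact sequence $C_c^\infty(\Omega)^a\to C_c^\infty(\Omega)^b\to C_c^\infty(\Omega)^d$ of differential operators.

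\begin{proof}[Proof of Theorem~\ref{thm:kernel}(2)]
We claim that the module $\mathcal M=(\mathcal R\otimes E^m)/L(p)(\mathcal R\otimes U)$ is torsion-free. Suppose $\varphi F=L(p)u$ with $0\neq\varphi\in\mathcal R$. Then $\Pi(p)F(p)=F(p)$ on the dense subset of $\R^n\setminus0$ where $\varphi\neq0$, and by continuity on all of $\R^n\setminus0$. By Lemma~\ref{lma:symbol}(2) the class of $F$ in $\mathcal M$ is zero.

A finitely generated torsion-free module over a domain embeds in a free module of finite rank. Hence there is a polynomial matrix $T(p)$ for which
\[
\mathcal R\otimes U\xrightarrow{\ L(p)\ }\mathcal R\otimes E^m\xrightarrow{\ T(p)\ }\mathcal R^d
\]
is exact. If $X^mf=0$, then $T(p)\hat f(p)=T(p)L(p)G(p)\hat f(p)=0$ for $p\neq0$. Thus $T(-i\partial)f=0$, and flatness gives $f=Lu$ with $u\in C_c^\infty(\Omega;U)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}(3)]
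Suppose $X^mf=0$. Choose $\chi,\psi\in C_c^\infty(\R^n)$ equal to $1$ near the origin, with $\operatorname{supp}f+\operatorname{supp}\psi\subset\Omega$. Define $k$ by $\hat k=(1-\chi)G$. Since $\hat k$ is a symbol of order $0$, the function $(1-\psi)k$ is in the Schwartz class. Call its Fourier transform $\rho$.

The field $u=(\psi k)*f$ has compact support in $\Omega$, and $\hat u=((1-\chi)G-\rho)\hat f$. By the homogeneity of $G$, the components of $u$ are in $H^{s+2}$, $H^{s+1}$ and $H^s$. By~\eqref{eq:criterion} and~\eqref{eq:LG},
\[
\widehat{f-Lu}=(\chi+L(p)\rho)\hat f ,
\]
which decays rapidly. Hence $f-Lu\in C_c^\infty(\Omega;E^m)$. This field is annihilated by $X^m$, so part (2) finishes the proof.
\end{proof}

\section{The Helmholtz decomposition and stability}\label{sec:helmholtz}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
For $p\neq0$ consider the nonnegative Hermitian form
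\[
B_p(a)=\int_{\sph\cap p^\perp}\Bigl(\abs{a(vv^T)}^2+\int_{\sph\cap v^\perp}\abs{a(v\odot q)}^2\der q\Bigr)\der v
\]
on $E^m$. Its null space is $V_p$, so $B_p(a)$ is comparable to $\abs{(I-\Pi(p))a}^2$. The constants do not depend on $p$, because $B_{tRp}(Ra)=B_p(a)$ for $R\in O(n)$ and $t>0$. We combine~\eqref{eq:slice} with the standard identity
\[
\int_{\sph}\int_{v^\perp}\abs p\,\phi(p,v)\,\der p\,\der v=\int_{\R^n}\int_{\sph\cap p^\perp}\phi(p,v)\,\der v\,\der p
\]
and obtain, for Schwartz fields,
\begin{equation}\label{eq:reshetnyak}
\norm{X^mf}_s^2=\int_{\R^n}(1+\abs p^2)^sB_p(\hat f(p))\,\der p .
\end{equation}
Thus $X^m$ extends continuously to $H^s$. The extension satisfies~\eqref{eq:reshetnyak}, and it satisfies~\eqref{eq:slice} almost everywhere. Defining $S$ by $\hat S=(I-\Pi)\hat f$, we get~\eqref{eq:stability}.

A field in $H^s$ is solenoidal exactly when its Fourier transform lies in $\ker L(p)^*$ almost everywhere. By Lemma~\ref{lma:symbol}(1) this kernel is $V_p^\perp$, so $S$ is solenoidal. Define $\hat r=G_0\hat f$ and
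\begin{align*}
W&=\mathcal F^{-1}(1_{\abs p>1}G_1\hat f)+(2\pi)^{-n}\int_{\abs p\leq1}(e^{ix\cdot p}-1)\,G_1\hat f\,\der p,\\
h&=\mathcal F^{-1}(1_{\abs p>1}G_2\hat f)+(2\pi)^{-n}\int_{\abs p\leq1}(e^{ix\cdot p}-1-ix\cdot p)\,G_2\hat f\,\der p .
\end{align*}
The integrands are bounded by $C\abs x\abs{\hat f}$ and $C\abs x^2\abs{\hat f}$, so $W$ and $h$ are tempered. Differentiation gives $\widehat{\partial_jW}=ip_jG_1\hat f$ and $\widehat{\partial_j\partial_kh}=-p_jp_kG_2\hat f$. These multipliers are bounded, so $D^2h,DW,r\in H^s$. By~\eqref{eq:LG} we have $L(h,W,r)=f-S$.

For uniqueness, take any decomposition as in the theorem. Away from the origin $\hat h$ and $\hat W$ are locally square integrable functions, so the Fourier transform of $L(h,W,r)\in H^s$ lies in $V_p$ almost everywhere. Since $\hat S(p)\in V_p^\perp$, it follows that $\hat S=(I-\Pi)\hat f$.
\end{proof}

\begin{remark}\label{rmk:sharp}
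Two points in the $L^2$ theory of~\cite{IKS} need adjustment. First, a single operator $X^m_{v,q}$ with $q\neq0$ is not bounded from $L^2(\R^n)$ to $L^2(v^\perp)$. Stretching $f$ by a factor $t$ along $v$ multiplies the two norms by $t^{1/2}$ and $t$. This is why we use the norm $\norm{\cdot}_s$.

Second, the potentials need not be in $L^2$. For $m=2$ let
\[
\hat f(p)=1_{\abs p<1}\,\abs p^{(1-n)/2}\,\abs p^{-4}(p\cdot Ap)^2 .
\]
Then $f$ is an $L^2$ limit of fields $Hh$ with $h\in\schw$, so every continuous extension of $X^2$ annihilates it. If $f=Hh+KW$ with $h,W\in L^2$, then $\abs{\hat f}/\abs p\leq C(\abs{\hat h}+\abs{\hat W})$ on the unit ball. But $\abs{\hat f}/\abs p$ is not square integrable. For compactly supported $f$, potentials in $L^2$ do exist by Theorem~\ref{thm:kernel}(3).
\end{remark}

\section{Rank 2 in an anisotropic background}\label{sec:anisotropic}

Let $n\geq3$. We write $\Gamma=\Gamma_c$, $\partial_p=p\cdot\nabla_\xi$ and $\Lambda(\xi,\tau)=\adj(\tau^2I-\Gamma(\xi))$. Jacobi's formula gives
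\begin{equation}\label{eq:jacobi}
\partial_pP=-\tr(\Lambda\,\partial_p\Gamma),\qquad\partial_\tau P=2\tau\tr\Lambda .
\end{equation}
If $\tau^2I-\Gamma(\xi)$ has corank at least $2$, then $\Lambda=0$ and so $(\xi,\tau)\in\Sigma$. For $\xi\in\slow$ there is $\kappa\neq0$ with
\begin{equation}\label{eq:adj}
\Lambda(\xi,1)=\kappa\,q(\xi)q(\xi)^T,\qquad\nabla_\xi P(\xi,1)=-2\kappa\,w(\xi).
\end{equation}
In particular $\slow$ is a smooth hypersurface. It is relatively open in the real zero set of $P(\,\cdot\,,1)$, and $w$ is continuous on it.

We need two lemmas. The first provides enough real rays, and the second identifies the tensors that are invisible at a generic frequency.

\begin{lemma}[Ray directions]\label{lma:rays}
Assume \textup{(A1)}. Outside a semialgebraic set of dimension at most $n-3$, every $\omega\in\sph$ equals $w(\xi)/\abs{w(\xi)}$ for some $\xi\in\slow$.
\end{lemma}

\begin{proof}
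Let $\lambda(\xi)$ be the smallest eigenvalue of $\Gamma(\xi)$. Given $\omega$, let $\xi$ maximize $\omega\cdot\xi$ on the compact set $\{\lambda\leq1\}$. By homogeneity $\lambda(\xi)=1$. Let $q$ be any unit eigenvector for this eigenvalue. The ellipsoid $\{\eta:\eta\cdot\Gamma(q)\eta\leq1\}$ is contained in $\{\lambda\leq1\}$ and has $\xi$ on its boundary. Thus $\xi$ is also a maximizer on the ellipsoid, and
\[
\omega=\Gamma(q)\xi/\abs{\Gamma(q)\xi}.
\]
If the eigenvalue is simple, then $\omega$ has the required form.

The formula also shows that a point $\xi$ is a maximizer for at most one $\omega$. Consider the semialgebraic set of pairs $(\omega,\xi)$ where $\xi$ is a maximizer for $\omega$ and the eigenvalue is multiple. The map $(\omega,\xi)\mapsto(\xi,1)$ sends it injectively to the real points of $\Sigma\cap\{\tau=1\}$. Since $\Sigma$ is a cone, these have dimension at most $n-3$. Semialgebraic injections preserve dimension and projections do not increase it \cite[Section~2.8]{BCR}, which proves the claim.
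\end{proof}

\begin{lemma}[Proven in Section~\ref{sec:commutator}]\label{lma:commutator}
Assume \textup{(A1)}. There is a proper algebraic subset $\Xi\subset\C^n$, containing $0$, such that the following hold for every nonempty open $\U\subset\slow$.
\begin{enumerate}
\item The vectors $w(\xi)$, $\xi\in\U$, span $\R^n$.
\item Let $p\in\R^n\setminus\Xi$ and suppose that $\U_p=\{\xi\in\U:p\cdot w(\xi)=0\}$ is nonempty. If $a\in E^2$ satisfies $a(\xi,q(\xi))=0$ on $\U_p$, then there are $W\in\C^n$ and a constant skew-symmetric matrix $\Theta$ with
\begin{equation}\label{eq:gauge}
\Gamma_a(\xi)=(W\cdot\xi)\,\partial_p\Gamma(\xi)+[\Gamma(\xi),\Theta]\qquad\text{for all }\xi\in\C^n .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:anisotropic}]
We first show that~\eqref{eq:gauge} with $p\neq0$ forces $a=0$. Evaluating the quadratic forms of both sides at $q$ gives
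\[
a(\xi,q)=(pW^T\xi)\cdot\nabla_\xi c(\xi,q)+\Theta q\cdot\nabla_qc(\xi,q).
\]
Both $a$ and $c$ are symmetric in $(\xi,q)$. Exchanging the variables, we also get
\[
a(\xi,q)=(pW^Tq)\cdot\nabla_qc(\xi,q)+\Theta\xi\cdot\nabla_\xi c(\xi,q).
\]
Hence $M=pW^T-\Theta$ satisfies the identity in (A2), and $M=\alpha I$. The symmetric part of this equation is $p\odot W=\alpha I$. The left side has rank at most $2<n$, so $\alpha=0$. It follows that $W=0$ and $\Theta=0$. Therefore $a(\xi,q)\equiv0$, and $a\in V_0=N^2=0$.

Suppose now that $X_{c,\xi}f=0$ for all $\xi$ in a nonempty open set $\U\subset\slow$. The Fourier slice theorem gives $\hat f(p)(\xi\odot q(\xi))=0$ for $\xi\in\U_p$. By Lemma~\ref{lma:commutator}(2) and the previous paragraph,
\begin{equation}\label{eq:vanish}
\hat f(p)=0\quad\text{whenever }p\in\R^n\setminus\Xi\text{ and }\U_p\neq\emptyset .
\end{equation}

Claim (1): Here $\U=\slow$. For $p\neq0$ the sphere $\sph\cap p^\perp$ has dimension $n-2$, so $\U_p\neq\emptyset$ by Lemma~\ref{lma:rays}. The continuous function $\hat f$ thus vanishes on a dense set.

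Claim (2): We may shrink $\U$ to be connected. By Lemma~\ref{lma:commutator}(1) there are $\xi_1,\xi_2\in\U$ whose group velocities are linearly independent. The set of $p$ with $p\cdot w(\xi_1)>0>p\cdot w(\xi_2)$ is open and nonempty, and $\U_p\neq\emptyset$ for such $p$ by the intermediate value theorem. By~\eqref{eq:vanish} the real analytic function $\hat f$ vanishes on a nonempty open set, so $f=0$.
\end{proof}

\section{Algebraic proofs}\label{sec:algebra}

\subsection{Two classical tools}\label{sec:tools}

The first tool is the pair of fundamental theorems of invariant theory for $O(k,\C)$ \cite[Chapter~II]{We}. The invariant polynomials of an $n\times k$ matrix $Y$ under $Y\mapsto YR$ are generated by the entries of $A=YY^T$, and the ideal of relations between these entries is $J_{k+1}$. We need two cases.
\begin{enumerate}
\item[(I1)] The map $a\mapsto a(vv^T)$ takes $E^m$ onto the forms of degree $2m$ in $v$. Its kernel is $E^m\cap J_2$.
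\item[(I2)] The map $a\mapsto a(v\odot q)$ takes $E^m$ onto the polynomials of bidegree $(m,m)$ that are symmetric in $(v,q)$. Its kernel is $E^m\cap J_3$.
\end{enumerate}
For (I2), write $v=y+iz$ and $q=y-iz$, so that $v\odot q=yy^T+zz^T$. In these coordinates $O(2,\C)$ is generated by $(v,q)\mapsto(tv,t^{-1}q)$ and $(v,q)\mapsto(q,v)$.

The second tool is a standard form of the real Nullstellensatz.

\begin{lemma}\label{lma:real}
Let $g_1,\dots,g_k$ be real polynomials with common zero set $Z\subset\C^d$, and let $\mathcal O\subset\R^d$ be open. Suppose that every irreducible component of $Z$ contains a point of $\mathcal O$ where $\der g_1,\dots,\der g_k$ are linearly independent. Then every polynomial that vanishes on $Z\cap\mathcal O$ belongs to the ideal $(g_1,\dots,g_k)$.
\end{lemma}

\begin{proof}
Each component has codimension $k$, so the ideal is a complete intersection and has no embedded primes. By the Jacobian criterion it is generically reduced, and hence it is radical \cite[Chapter~18]{Ei}. Near each of the given points, the implicit function theorem yields a holomorphic parametrization of $Z$ that takes real parameters to real points. A polynomial vanishing on $Z\cap\mathcal O$ therefore vanishes on an open piece of every component, and so on all of $Z$. Hilbert's Nullstellensatz concludes the proof.
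\end{proof}

\subsection{The isotropic symbol}\label{sec:symbol}

\begin{proof}[Proof of Lemma~\ref{lma:symbol}]
Let $A=v\odot q$ with $v\perp p$. Then $p\cdot Ap=(p\cdot v)(p\cdot q)=0$, and $A$ has rank at most $2$. If $q\perp v$, then $\tr A=0$. If $q\in\R v$, then $Ap=0$ and $A$ has rank at most $1$. This proves $\im L(p)\subset V_p$.

We prove the reverse inclusion and part (2) together. In the \emph{fixed case}, $p\in\R^n\setminus0$ is given and $F\in V_p$. In the \emph{variable case}, $F$ is as in part (2), $p$ is one of the variables, and all coefficients below are polynomials in $p$. Then also $F(0)\in V_0$, as we see by letting $p\to0$ within each $v^\perp$. The fixed value $p=0$ is treated at the end.

\emph{Shear polarizations.} Put
\[
b=F(v\odot q),\qquad g_1=v\cdot q,\qquad g_2=(p\cdot v)(p\cdot q).
\]
The complex zero set of $g_1$ and $g_2$ is $Z=Z'\cup Z''$, where $Z'=\{v\cdot q=v\cdot p=0\}$ and $Z''$ is obtained by exchanging $v$ and $q$. By hypothesis and homogeneity, $b$ vanishes at the real points of $Z'$. By symmetry it vanishes at those of $Z''$.

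We check the hypothesis of Lemma~\ref{lma:real}. By symmetry it suffices to consider the components of $Z$ contained in $Z'$. The set $Z'\cap\{v\neq0\}$ is a vector bundle over the set of admissible $v$. This base is $\C^n\setminus0$ in the variable case and a hyperplane without its origin in the fixed case, so the bundle is irreducible. It contains a real point with $q=p\neq0$ and $0\neq v\perp p$. At that point $\der g_2=\abs p^2\der(p\cdot v)$ is nonzero and has no $\der q$ component, whereas $\der g_1$ has the component $v\cdot\der q\neq0$. So the differentials are independent.

The rest of $Z'$ is the linear space $\{v=0\}$, of codimension $n$. All components of $Z$ have codimension at most $2$, so this space can be a component only if $n=2$. In that case take real $p$ and $q$ that are neither parallel nor orthogonal. Then $\der g_1=q\cdot\der v$ and $\der g_2=(p\cdot q)\,p\cdot\der v$ are independent.

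Lemma~\ref{lma:real} now gives $b=g_1b_1+g_2b_2$. Both $g_1$ and $g_2$ are symmetric of bidegree $(1,1)$ in $(v,q)$. After taking bihomogeneous parts and symmetrizing, $b_1$ and $b_2$ are symmetric of bidegree $(m-1,m-1)$. By (I2),
\begin{equation}\label{eq:shear}
F=(\tr A)\,e+(p\cdot Ap)\,h+r_3
\end{equation}
with $e,h\in E^{m-1}$ and $r_3\in E^m\cap J_3$.

\emph{Pressure polarization.} Evaluate~\eqref{eq:shear} at $A=vv^T$ with real $v\perp p$, $v\neq0$. This gives $e(vv^T)=0$. The polynomial $p\cdot v$ is irreducible in both cases, so by Lemma~\ref{lma:real} it divides $e(vv^T)$. If $m=1$, then $e$ does not depend on $v$ and must vanish. If $m\geq2$, the quotient is a form of degree $2m-3$ in $v$. By (I1) it equals $\sum_jv_jW_j(vv^T)$ for some $W_j\in E^{m-2}$. Since $Ap=(p\cdot v)v$ at $A=vv^T$, another use of (I1) gives
\[
e=(Ap)\cdot W+r_2,\qquad r_2\in E^{m-1}\cap J_2 .
\]
Substituting in~\eqref{eq:shear}, we find $F=L(p)(-h,-iW,r_3+(\tr A)r_2)$.

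Finally let $F\in V_0$. Lemma~\ref{lma:real}, applied to the irreducible polynomial $g_1$ alone, gives~\eqref{eq:shear} with $h=0$. Now $e(vv^T)=0$ for all $v$, so $e\in J_2$ and $F\in N^m$.
\end{proof}

\subsection{The anisotropic symbol}\label{sec:commutator}

\begin{proof}[Proof of Lemma~\ref{lma:commutator}]
The polynomial $P$ is irreducible. Indeed, if $P=P_1P_2$ with nonconstant homogeneous factors, then $\Sigma$ contains $\{P_1=P_2=0\}$, which has dimension at least $n-1$. Given $\U$, choose an open set $\mathcal O\subset\R^{n+1}$ with
\[
\mathcal O\cap\{P=0\}=\{(t\xi,t):t>0,\ \xi\in\U\}.
\]
By~\eqref{eq:adj} this cone does not meet $\Sigma$.

Claim (1): Suppose that $p\neq0$ is orthogonal to all $w(\xi)$, $\xi\in\U$. Then $\partial_pP$ vanishes on the cone, so $P$ divides $\partial_pP$ by Lemma~\ref{lma:real}. Comparing degrees gives $\partial_pP=0$, and so $P(p,0)=P(0,0)=0$. This contradicts the positivity of $\Gamma(p)$.

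Claim (2): We proceed in three steps.

\emph{Step 1: the choice of $\Xi$.} The variety $Y=\{P=0\}\setminus\Sigma$ is smooth and irreducible. At a point where $P=0$ and $\nabla_\xi P=0$, Euler's identity gives $\tau\partial_\tau P=0$, and then $\partial_\tau P=0$ by~\eqref{eq:jacobi}. Thus $\gamma=[\nabla_\xi P]$ is a morphism $Y\to\PP^{n-1}$. By Lemma~\ref{lma:rays} and~\eqref{eq:adj} its image is Zariski dense, and so has dimension $n-1\geq2$.

We use Bertini's theorems in the following form. If a morphism from a smooth irreducible complex variety to a projective space has image of dimension at least $2$, then the scheme-theoretic preimage of a general hyperplane is a smooth irreducible hypersurface (\cite[Theorem~III.10.8]{Ha} and \cite[Theorem~3.3.1]{La}). Put $Z_p=\{P=\partial_pP=0\}\subset\C^{n+1}$. For $p$ outside a proper algebraic set $\Xi\ni0$, the set $Z_p\setminus\Sigma$ is therefore irreducible, and $\der P$ and $\der(\partial_pP)$ are independent on it. Every component of $Z_p$ has dimension at least $n-1$, so by (A1) none lies in $\Sigma$. Hence $Z_p$ is irreducible.

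\emph{Step 2: division.} The polynomial $\Phi=\tr(\Lambda\Gamma_a)$ is homogeneous of degree $2n$ in $(\xi,\tau)$. By~\eqref{eq:adj} and the hypothesis, it vanishes on the nonempty set $Z_p\cap\mathcal O$. Step~1 and Lemma~\ref{lma:real} give
\[
\Phi=\alpha P-\beta\,\partial_pP .
\]
By homogeneity we may take $\alpha$ constant and $\beta$ linear. Since $\Phi$, $P$ and $\partial_pP$ are even in $\tau$, we may also take $\beta=W\cdot\xi$. Setting $\xi=0$ shows that $\alpha=0$.

Let $F(\xi)=\Gamma_a(\xi)-(W\cdot\xi)\partial_p\Gamma(\xi)$. By~\eqref{eq:jacobi} we have $\tr(\Lambda F)\equiv0$. Expanding $\Lambda/P=(\tau^2I-\Gamma)^{-1}$ for large $\tau$, we obtain
\begin{equation}\label{eq:traces}
\tr(\Gamma(\xi)^kF(\xi))=0\qquad\text{for all }k\geq0\text{ and }\xi\in\C^n .
\end{equation}

\emph{Step 3: the commutator.} Let $\Delta\subset\C^n$ be the algebraic cone on which $I,\Gamma,\dots,\Gamma^{n-1}$ are linearly dependent. At its points $\Gamma(\xi)$ has an eigenspace of dimension at least $2$. Hence $\Delta$ lies in the projection of $\Sigma$, and $\dim\Delta\leq n-2$.

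For $\xi\notin\Delta$, every matrix commuting with $\Gamma(\xi)$ is a polynomial in $\Gamma(\xi)$, and is therefore symmetric. So $\Theta\mapsto[\Gamma(\xi),\Theta]$ is injective on skew-symmetric matrices. Its values are symmetric matrices $B$ with $\tr(\Gamma(\xi)^kB)=0$ for $0\leq k<n$. The trace form is nondegenerate on symmetric matrices, so these $B$ form a space of dimension $\frac12n(n+1)-n=\frac12n(n-1)$. The map is thus onto this space.

By~\eqref{eq:traces} there is a unique skew-symmetric $\Theta(\xi)$ with $F(\xi)=[\Gamma(\xi),\Theta(\xi)]$. It is holomorphic on $\C^n\setminus\Delta$ by Cramer's rule. Since $F$ and $\Gamma$ are both quadratic, $\Theta(t\xi)=\Theta(\xi)$ for $t\neq0$. As $\Delta$ has codimension at least $2$, Riemann's second extension theorem extends $\Theta$ to an entire function. Letting $t\to0$ shows that it is constant, which is~\eqref{eq:gauge}.
\end{proof}

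\subsection{Genericity}\label{sec:generic}

\begin{proof}[Proof of the first claim of Proposition~\ref{prop:generic}]
The identity in (A2) is a linear system for $M$, with coefficients linear in $c$, and $M=I$ always solves it. So (A2) fails on an algebraic set, and one example shows that this set is proper. Take $c(\xi,q)=\abs\xi^2\abs q^2+(\xi\cdot q)^2$. For real $M$ the identity reads
\[
(\xi\cdot M\xi)\abs q^2-\abs\xi^2(q\cdot Mq)+(\xi\cdot q)(M\xi\cdot q-\xi\cdot Mq)=0 .
\]
Testing with orthonormal eigenvectors of $M+M^T$ shows that this matrix is a multiple of $I$. The first two terms then cancel, and the last one gives $M=M^T$.

For (A1) we count dimensions, allowing complex $c$. Let $d=\dim E^2$. Since $P(0,\tau)=\tau^{2n}$, a point $[\xi:\tau]\in\PP^n$ of the projectivization of $\Sigma$ has $\xi\neq0$. Also $P$ vanishes at such a point, so there are two cases.

Suppose that $\tau^2I-\Gamma_c(\xi)$ has corank at least $2$. This is a condition of codimension $3$ on symmetric matrices. For fixed $\xi\neq0$ the map $c\mapsto\Gamma_c(\xi)$ is onto the symmetric matrices. Indeed, given a quadratic form $\phi$, take a linear form $\ell$ with $\ell(\xi)=1$. By (I2) there is a tensor with
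\[
c(\eta,q)=\ell(\eta)^2\phi(q)+\phi(\eta)\ell(q)^2-\phi(\xi)\ell(\eta)^2\ell(q)^2,
\]
and it satisfies $c(\xi,\,\cdot\,)=\phi$. Hence the pairs $(c,[\xi:\tau])$ of this kind form a set of dimension at most $d+n-3$.

Suppose that the corank is $1$, with kernel spanned by $q$. Then $\Lambda$ is a nonzero multiple of $qq^T$, and $\nabla_\xi P=0$ means that $\Gamma_c(q)\xi=0$. With $\sigma_{ij}=\sum_{k,l}c_{ijkl}\xi_kq_l$ we thus have
\[
\sigma\xi=\tau^2q,\qquad\sigma q=0 .
\]
Because $\xi\odot q\neq0$, the map $c\mapsto\sigma$ is onto the symmetric matrices. If $\xi$ and $q$ are independent, this linear system for $c$ has rank $2n-1$, and $([\xi:\tau],[q])$ has $2n-1$ parameters. If they are parallel, it has rank $n$ and there are $n$ parameters. Either way the pairs $(c,[\xi:\tau])$ form a constructible set of dimension at most $d$.

By the theorem on dimensions of fibres, for $c$ outside a proper algebraic set the projectivization of $\Sigma$ has dimension at most $\max(n-3,0)=n-3$. This is (A1). Finally, the real points of a proper algebraic set form a closed nowhere dense set of measure zero.
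\end{proof}

\appendix

\section{Cubic crystals}\label{app:cubic}

We prove the second claim of Proposition~\ref{prop:generic}, working in the crystal axes. Use the Voigt notation $c_{11}=c_{1111}$, $c_{12}=c_{1122}$, $c_{44}=c_{1212}$, and put $b=c_{12}+c_{44}$ and $d=c_{11}-c_{12}-2c_{44}$. Then
\[
c(\xi,q)=c_{44}(\xi\cdot\xi)(q\cdot q)+b(\xi\cdot q)^2+d\sum_i\xi_i^2q_i^2 .
\]
The hypotheses say that $b\neq0$ and $d\neq0$. Positive definiteness gives $c_{44}>0$, $d+2b=c_{11}+c_{12}>0$ and $d+3b=c_{11}+2c_{12}+c_{44}>0$.

\emph{Condition \textup{(A1)}.} Let $y_i=\xi_i^2$, $y_0=\tau^2$ and $\mu=y_0-c_{44}(y_1+y_2+y_3)$. The forms $t_0=-b\mu/(d+3b)$ and $t_i=\mu-d\,y_i$, $i=1,2,3$, are linear coordinates on $y$-space. The matrix $\tau^2I-\Gamma(\xi)$ equals $\operatorname{diag}(t_1,t_2,t_3)-b\,\xi\xi^T$, so
\[
P=C(y):=\frac{d+3b}{d}\,(t_1t_2t_3+t_0t_1t_2+t_0t_1t_3+t_0t_2t_3).
\]
This is Cayley's cubic surface, which has four singular points. The map $[\xi:\tau]\mapsto[y]$ has finite fibres. We sort the singular points of $\{P=0\}\subset\PP^3$ by the number of vanishing coordinates.

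Those with no vanishing coordinate lie over the singular points of $C$. Those with at least two lie on a coordinate line. Each such line meets $\{P=0\}$ in a finite set, because $P(e_i,0)\neq0$. Those with exactly one lie over singular points of a plane cubic $C|_{y_j=0}$, so it suffices to show that these cubics have no repeated factor. For $j=3$, and likewise for $j=1,2$, we have
\[
C|_{y_3=0}=\mu\bigl(\mu^2-(d+b)\mu(y_1+y_2)+d(d+2b)y_1y_2\bigr).
\]
On $\mu=0$ the quadratic factor is a nonzero multiple of $y_1y_2$, so it is neither a square nor divisible by $\mu$. The cubic $C|_{y_0=0}$ is symmetric in $y_1,y_2,y_3$. A repeated factor would be linear and unique up to scale, hence a multiple of $y_1+y_2+y_3$. But where this sum vanishes, the cubic equals $-d^2(d+3b)y_1y_2y_3$, which is not identically zero.

\emph{Condition \textup{(A2)}.} With $q=e_k$ the identity reads
\[
c_{44}\,\xi\cdot M\xi+(b+d)\xi_k(M\xi)_k
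=c_{44}M_{kk}\,\xi\cdot\xi+b\,\xi_k\,(\xi\cdot Me_k)+d\,M_{kk}\xi_k^2 .
\]
Restricting to $\xi_k=0$ for each $k$ shows that the diagonal entries of $M$ agree and that $M_{ij}=-M_{ji}$ for $i\neq j$. The coefficient of $\xi_k\xi_j$ with $j\neq k$ then gives $(d+2b)M_{kj}=0$. Hence $M$ is a multiple of $I$. \qed

\end{document}
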